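\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\normalfont(\arabic*),itemsep=0pt,leftmargin=25pt}
\setlist[description]{font=\sffamily,itemsep=2pt,leftmargin=8pt,listparindent=\parindent}
\numberwithin{equation}{section}

\newcommand*{\Pic}{\operatorname{Pic}}
\newcommand*{\Aut}{\operatorname{Aut}}
\newcommand*{\AutQ}{\operatorname{Aut}_{\mathbb Q}}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\QQ}{\mathbb Q}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\OO}{\mathcal O}

\title[The exceptional cases of Peters' theorem]{The exceptional cases of Peters' theorem on numerically trivial automorphisms}
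\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the automorphisms that act trivially on the rational cohomology of a surface of general type with base point free canonical system. Peters proved in 1979 that a nontrivial one can exist only if $c_1^2=2c_2$ or $c_1^2=3c_2$. We show that the second case occurs, on a cyclic cover of a fake projective plane. We also prove that these automorphisms form a group of order at most $9$; the previous bound in the second case was $243$. As an application, we determine exactly which groups occur, except that the existence of $(\ZZ/3)^2$ with $p_g=3$ or $4$ remains undecided.
\end{abstract}
\maketitle

\section{Introduction}

An automorphism of a smooth complex projective surface $X$ is \emph{numerically trivial} if it acts as the identity on $H^*(X,\QQ)$. Such automorphisms form a group $\AutQ(X)$. This group is trivial for curves of genus at least $2$ and for K3 surfaces, a fact that underlies the use of level structures in their moduli theory. For surfaces of general type it can have order as large as $192$. We refer to \cite{CataneseFrapporti} for this example and for an account of the subject.

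In \cite{Peters}, Peters showed that the argument for K3 surfaces extends to surfaces of general type whose canonical system is base point free, with two exceptions. If such a surface carries a nontrivial numerically trivial automorphism $g$, then either
\begin{enumerate}[label=\normalfont(\roman*)]
    \item $c_1^2=2c_2$ and the order of $g$ is a power of $2$, or
    \item $c_1^2=3c_2$ and the order of $g$ is a power of $3$.
\end{enumerate}
Case (i) is realized by free quotients of products of curves, of the kind studied in \cite{CaiLiuZhang,CaiLiu}. In case (ii) the surface is a ball quotient. Chen \cite{Chen} proved that $\AutQ(X)$ then has order at most $243$, but to our knowledge no example has been given. Fake projective planes with automorphisms do not qualify, since their canonical systems are empty. Our main result is that case (ii) cannot be removed from Peters' theorem.

\begin{theorem}\label{thm: main}
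    There exists a compact ball quotient $X$ with $K_X^2=117$, $p_g=12$ and $q=0$ such that $\lvert K_X\rvert$ is base point free and $\AutQ(X)\simeq\ZZ/3$. The canonical map of $X$ is the quotient by $\AutQ(X)$, followed by a birational morphism onto a surface of degree $39$ in $\PP^{11}$.
\end{theorem}

The surface $X$ is an \'etale cover of degree $13$ of a fake projective plane $S$. The proof computes the cohomology of the divisors $K_S+\tau$ for $13$-torsion $\tau$, and does not use equations for $S$. Two earlier works are close to this construction. Yeung \cite{Yeung} studied the canonical system of an \'etale cover of a fake projective plane through the group action on its base locus. Borisov and Fatighenti \cite{BorisovFatighenti} found equations of a fake projective plane from a $14$-fold cover of its quotient by $\ZZ/3$; that cover is an analogue of our $X/\AutQ(X)$.

It is then natural to ask which groups occur in Peters' theorem. Without any assumption on $\lvert K_X\rvert$, Cai \cite{Cai} proved that $\lvert\AutQ(X)\rvert\leq4$ when $\chi(\OO_X)>188$. Our second theorem has no restriction on the invariants.

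\begin{theorem}[see Section~\ref{sec: classification}]\label{thm: classification}
    Let $X$ be a surface of general type such that $\lvert K_X\rvert$ is base point free.
    \begin{enumerate}
        \item If $p_g(X)\geq5$, then $\AutQ(X)$ is trivial or isomorphic to $\ZZ/2$, $(\ZZ/2)^2$ or $\ZZ/3$. All four groups occur with $p_g\geq 5$.
        \item If $p_g(X)\leq4$, the only further possibilities are $(\ZZ/2)^3$ with $p_g=3$, and $(\ZZ/3)^2$ with $p_g\in\{3,4\}$. The group $(\ZZ/2)^3$ occurs.
    \end{enumerate}
\end{theorem}

We do not know whether $(\ZZ/3)^2$ occurs (see Remark~\ref{rmk: remaining case}).

\subsection*{Notations and Conventions}\
\begin{enumerate}
    \item All varieties are projective over $\CC$. The group law of $\Pic$ is written additively, and $\equiv$ denotes numerical equivalence.
    \item The topological Euler number is denoted by $e$.
    \item A \emph{node} (resp.\ a \emph{cusp}) of a curve or a surface is a singular point of type $A_1$ (resp.\ $A_2$).
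    \item We use without comment that the holomorphic forms on a resolution of a finite quotient $X/G$ of a smooth surface are the $G$-invariant holomorphic forms on $X$.
\end{enumerate}

\section{A cyclic cover of a fake projective plane}\label{sec: cover}

A fake projective plane is a smooth surface $S$ of general type with the Betti numbers of $\PP^2$. It is a ball quotient with $K_S^2=9$, $e(S)=3$ and $p_g=q=0$. Modulo numerical equivalence, $\Pic S$ is generated by an ample class $L$ with $L^2=1$ and $K_S\equiv3L$. These surfaces were classified by Prasad--Yeung \cite{PrasadYeung} and Cartwright--Steger \cite{CartwrightSteger}. We need the following two facts.

\begin{theorem}\label{thm: fpp}\
    \begin{enumerate}
        \item {\normalfont(\cite{CartwrightSteger}; see also \cite{CataneseKeum})} There is a fake projective plane $S$, labelled $(\mathcal C_{18},p=3,\emptyset,d_3D_3)$, with $\Aut S\simeq(\ZZ/3)^2$ and $H_1(S,\ZZ)\simeq(\ZZ/2)^2\times\ZZ/13$.
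        \item {\normalfont(\cite[Theorem~1.1]{Keum})} An automorphism of order $3$ of a fake projective plane has exactly three fixed points, each of type $\frac13(1,2)$.
    \end{enumerate}
\end{theorem}

Fix $S$ as in (1), and let $T\subset\Pic S$ be the subgroup of order $13$. It defines a connected \'etale cover
\[
    \pi\colon X\to S,\qquad \pi_*\OO_X=\bigoplus_{\tau\in T}\OO_S(\tau),
\]
whose Galois group $A\simeq\ZZ/13$ is dual to $T$. The surface $X$ is a ball quotient with
\[
    K_X^2=117,\qquad e(X)=39,\qquad \chi(\OO_X)=13.
\]
As $\Aut T$ is cyclic, the homomorphism $\Aut S\to\Aut T$ is not injective. We choose $\sigma_S\in\Aut S$ of order $3$ acting trivially on $T$. This notation is kept until the end of Section~\ref{sec: canonical system}.

\begin{lemma}\label{lem: lift}
    The automorphism $\sigma_S$ lifts to an automorphism $\sigma$ of $X$ of order $3$, which commutes with $A$ and has exactly $39$ fixed points. The quotient $Y:=X/\langle\sigma\rangle$ has only cusps as singularities, $K_Y$ is an ample Cartier divisor, and
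    \[
        K_Y^2=39,\qquad \chi(\OO_Y)=13.
    \]
    Moreover, $A$ acts freely on $Y$.
\end{lemma}
\begin{proof}
    The kernel of $\pi_1(S)\to A$ is a characteristic subgroup, so $\sigma_S$ lifts to $X$. The lifts of the powers of $\sigma_S$ form an extension of $\ZZ/3$ by $A$. This extension is central because $\sigma_S$ acts trivially on $T$, hence it is cyclic of order $39$. Let $\sigma$ be the lift of $\sigma_S$ of order $3$.

    The fibre of $\pi$ over a fixed point of $\sigma_S$ has $13$ points, so $\sigma$ fixes one of them. Since $\sigma$ commutes with $A$, it fixes all of them. By Theorem~\ref{thm: fpp}\,(2), $\sigma$ has $39$ fixed points, all of type $\frac13(1,2)$. Thus $Y$ has only cusps and $K_X$ is the pullback of $K_Y$, so $K_Y$ is ample with $K_Y^2=39$. The holomorphic Lefschetz numbers of $\sigma$ and $\sigma^2$ equal $39\cdot\frac13=13$, which gives $\chi(\OO_Y)=\frac13(13+13+13)=13$.

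    Finally, if $ax=\sigma^jx$ for some $a\in A$ and $x\in X$, then $a^3x=x$, hence $a=1$.
\end{proof}

\section{Torsion twists and the canonical system}\label{sec: canonical system}

\subsection{Cohomology of $K_S+\tau$}
For $\tau\in T$, put $V_\tau:=H^0(S,\Omega^1_S(\tau))$. The decompositions into eigenspaces of $A$ are
\[
    H^0(\Omega_X^1)=\bigoplus_{\tau\in T}V_\tau,\qquad
    H^1(\OO_X)=\bigoplus_{\tau\in T}H^1(\tau),\qquad
    H^0(K_X)=\bigoplus_{\tau\in T}H^0(K_S+\tau).
\]
The summands with $\tau=0$ vanish. Complex conjugation maps $V_\tau$ onto $H^1(-\tau)$, which is Serre dual to $H^1(K_S+\tau)$. For $\tau\neq0$ we have $\chi(K_S+\tau)=1$ and $h^2(K_S+\tau)=0$, thus
\begin{equation}\label{eq: h0 of twists}
    h^0(K_S+\tau)=1+\dim V_\tau\qquad(\tau\neq0).
\end{equation}

\begin{lemma}\label{lem: wedge}
    Let $\tau\neq\tau'$, and let $\alpha\in V_\tau$ and $\beta\in V_{\tau'}$ be nonzero. Then $\alpha\wedge\beta$ is a nonzero element of $H^0(K_S+\tau+\tau')$.
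\end{lemma}
\begin{proof}
    The forms $\alpha$ and $\beta$ are linearly independent on $X$. If $\alpha\wedge\beta=0$, then by the Castelnuovo--de Franchis theorem they are pulled back along a morphism from $X$ to a smooth curve. Hence $f=\alpha/\beta$ is a nonconstant morphism $X\to\PP^1$. The group $A$ acts on $f$ by a character, so $f^{13}$ descends to a nonconstant morphism $S\to\PP^1$. This is impossible, as $S$ has Picard number $1$.
\end{proof}

We recall the Severi inequality, proved by Pardini \cite{Pardini}: a minimal surface of maximal Albanese dimension satisfies $K^2\geq4\chi(\OO)$.

\begin{proposition}\label{prop: numerically trivial}
    For every nonzero $\tau\in T$, we have $h^0(K_S+\tau)=1$ and $h^1(K_S+\tau)=0$. Consequently, $q(X)=0$, $p_g(X)=12$, and $\sigma$ is numerically trivial.
\end{proposition}
\begin{proof}
    The representation $H^1(X,\CC)$ of $A$ is defined over $\QQ$, so the twelve nontrivial characters occur in it with the same multiplicity $m$. Thus $b_1(X)=12m$, and $\dim V_\tau+\dim V_{-\tau}=m$ for $\tau\neq0$. We assume $m>0$ and derive a contradiction.
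    \begin{description}
        \item[Step 1] We show that $m=1$. By Lemma~\ref{lem: wedge} and $p_g(S)=0$, the spaces $V_\tau$ and $V_{-\tau}$ cannot both be nonzero. Hence $\Phi:=\{\tau: V_\tau\neq0\}$ has six elements, $\Phi\cap(-\Phi)=\emptyset$, and $\dim V_\tau=m$ for $\tau\in\Phi$.

        Fix $\tau\in\Phi$. Since $\tau$ generates $T$, the set $\Phi\setminus\{\tau\}$ is not stable under translation by $\tau$. Choose $\tau'$ in this set such that $\tau+\tau'$ is not in it. As $\tau+\tau'$ is neither $\tau$ nor $0$, it is a nonzero element outside $\Phi$. Then $h^0(K_S+\tau+\tau')=1$ by \eqref{eq: h0 of twists}. By Lemma~\ref{lem: wedge}, the wedge product with a nonzero element of $V_{\tau'}$ embeds $V_\tau$ in $H^0(K_S+\tau+\tau')$. Therefore $m=1$.

        \item[Step 2] A faithful character of $A\times\langle\sigma\rangle\simeq\ZZ/39$ has $24$ Galois conjugates. Since $b_1(X)=12$, no such character occurs in $H^1(X,\CC)$. Every character that does occur is nontrivial on $A$, so it is trivial on $\sigma$. Hence all holomorphic $1$-forms of $X$ descend to the minimal resolution of $Y$. This resolution is a minimal surface, and it has maximal Albanese dimension by Lemma~\ref{lem: wedge}. The Severi inequality now reads $39\geq4\cdot13$, which is false.
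    \end{description}
    So $m=0$, and the assertions on $K_S+\tau$, $q(X)$ and $p_g(X)$ follow. We get $b_2(X)=e(X)-2=37$. Since $\sigma$ has $39$ fixed points, the topological Lefschetz formula shows that its trace on $H^2(X,\QQ)$ is $37$. As $\sigma$ has finite order, it acts trivially.
\end{proof}

\subsection{Base points}
By Proposition~\ref{prop: numerically trivial}, $H^0(K_X)=H^0(K_Y)$. The canonical map of $X$ therefore factors through that of $Y$, which we denote by
\[
    \varphi\colon Y\dashrightarrow\Sigma\subset\PP^{11}.
\]
Here $\Sigma$ is the closure of the image. The idea of the next proof is that $K_Y^2=39$ exceeds Castelnuovo's bound $3p_g-7=29$ by only $10$, while base points come in orbits of length $13$.

We use Castelnuovo's genus bound in the following form. An irreducible nondegenerate curve of degree $\delta\leq28$ in $\PP^{10}$ has geometric genus
\begin{equation}\label{eq: Castelnuovo}
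    g\leq(\delta-10)+\max\{\delta-19,\,0\}.
\end{equation}

\begin{proposition}\label{prop: free}
    The linear systems $\lvert K_Y\rvert$ and $\lvert K_X\rvert$ are base point free.
\end{proposition}
\begin{proof}
    Write $\lvert K_X\rvert=Z+\lvert M\rvert$, where $Z$ is the fixed part. The divisor $Z$ is $A$-invariant, so it is pulled back from $S$. Hence $M\equiv k\pi^*L$ with $k\in\{1,2,3\}$, and $k=3$ if and only if $Z=0$.
    \begin{description}
        \item[Step 1] We show that $\Sigma$ is a surface. If it were a curve, its degree would be at least $11$, so $M\equiv aF$ for an effective divisor $F$ and an integer $a\geq11$. Then $F^2=13k^2/a^2$ would lie strictly between $0$ and $1$, which is absurd. We put $d:=\deg\varphi$ and $\delta:=\deg\Sigma$. Since $\Sigma$ is nondegenerate, $\delta\geq10$.

        \item[Step 2] From now on, suppose that $\lvert K_Y\rvert$ has a base point. If $Z\neq0$, then $3d\delta\leq M^2\leq52$. If $Z=0$, then the base locus of $\lvert K_Y\rvert$ is finite, and it has at least $13$ points because $A$ acts freely on $Y$. Two general members of $\lvert K_Y\rvert$ are Cartier divisors without common components. They meet at every base point and at $d\delta$ further points, so $d\delta\leq39-13$. In both cases,
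        \[
            \delta\leq26\quad\text{and}\quad d\leq2.
        \]

        \item[Step 3] We claim that $\Sigma$ is the image of a smooth surface $\widetilde\Sigma$ whose canonical map is birational. If $d=1$, we take a resolution of $Y$.

        If $d=2$, let $\iota$ be the covering involution of $\varphi$. It is biregular because $Y$ is a canonical model, and it commutes with $A$ because $A$ preserves the subfield $\CC(\Sigma)\subset\CC(Y)$. It fixes all ratios of canonical forms, so it acts on $H^0(K_Y)$ as $1$ or as $-1$. Accordingly, $\chi(\OO_{Y/\iota})$ is $13$ or $1$. On the other hand, $A$ acts freely on $Y/\iota$: if $ay=\iota y$, then $a^2y=y$, and so $a=1$. Thus $13$ divides $\chi(\OO_{Y/\iota})$, and $\iota$ acts trivially on $H^0(K_Y)$. We take for $\widetilde\Sigma$ a resolution of $Y/\iota$.

        \item[Step 4] After blowing up, we may assume that $\widetilde\Sigma\to\Sigma$ is a morphism. The pullback $H$ of a general hyperplane is a smooth irreducible curve, birational to a nondegenerate curve of degree $\delta$ in $\PP^{10}$. Since $H$ is nef and $K_{\widetilde\Sigma}-H$ is effective,
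        \[
            2g(H)-2=(K_{\widetilde\Sigma}+H)\cdot H\geq2\delta.
        \]
        So $g(H)\geq\delta+1$. But $\delta\leq26$, and \eqref{eq: Castelnuovo} gives $g(H)\leq\delta-3$. This is a contradiction.
    \end{description}
    Hence $\lvert K_Y\rvert$ is base point free, and so is its pullback $\lvert K_X\rvert$.
\end{proof}

\begin{proposition}\label{prop: birational}
    The morphism $\varphi$ is birational, and $\deg\Sigma=39$.
\end{proposition}
\begin{proof}
    As $K_Y$ is ample, $\varphi$ is finite and $d\delta=39$. Since $\delta\geq10$, we only have to exclude $(d,\delta)=(3,13)$. In that case, let $\Sigma^\nu$ be the normalization of $\Sigma$, let $W$ be the minimal resolution of $\Sigma^\nu$, and let $H\subset W$ be the pullback of a general hyperplane. By \eqref{eq: Castelnuovo}, $g(H)\leq3$, so $K_W\cdot H<0$ and $W$ is ruled. It is dominated by the regular surface $X$, thus $\chi(\OO_W)=1$. Therefore $A$ cannot act freely on $W$, and it fixes a point of $\Sigma^\nu$. The preimage of this point in $Y$ is a nonempty $A$-invariant set of at most three points. This contradicts Lemma~\ref{lem: lift}.
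\end{proof}

\section{Bounding the group}\label{sec: bound}

In this section, $X$ is any surface of general type such that $\lvert K_X\rvert$ is base point free. In particular, $X$ is minimal and $p_g\geq3$. We assume that the finite group $G:=\AutQ(X)$ is nontrivial, and we write $\chi=\chi(\OO_X)$ and $Y=X/G$.

\subsection{Fixed points}
The next lemma is Peters' argument \cite{Peters}, arranged so that it gives the exact order of each element.

\begin{lemma}\label{lem: Peters}
    There is $p\in\{2,3\}$ such that $K_X^2=p\,e(X)$, and every nontrivial element of $G$ has order $p$ and exactly $e(X)$ fixed points. Every nontrivial stabilizer $G_x$ is a subgroup of order $p$ of $\operatorname{SL}(T_xX)$.
\end{lemma}
\begin{proof}
    The group $G$ acts trivially on $H^0(K_X)$ and on each $H^i(\OO_X)$. At every point $x$ some $2$-form does not vanish, so $G_x$ embeds in $\operatorname{SL}(T_xX)$. Hence a nontrivial element of $G$ has only isolated fixed points. Their number is $e(X)$ by the topological Lefschetz formula.

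    Let $g\in G$ have order $n>1$. Since $g,g^2,\dots,g^{n-1}$ have the same number of fixed points, they have the same fixed points. At such a point $x$, the eigenvalues of $g$ are $\zeta_x^{\pm1}$ for a primitive $n$-th root of unity $\zeta_x$. Adding the holomorphic Lefschetz formulas for these $n-1$ elements, we get
    \[
        (n-1)\chi=\sum_x\sum_{j=1}^{n-1}\frac1{(1-\zeta_x^j)(1-\zeta_x^{-j})}=e(X)\,\frac{n^2-1}{12}.
    \]
    By Noether's formula, this says $K_X^2=n\,e(X)$. So $n$ does not depend on $g$, and $n\leq3$ by the Bogomolov--Miyaoka--Yau inequality. Put $p=n$. A stabilizer of order greater than $p$ would contain $(\ZZ/p)^2$, which does not embed in $\operatorname{SL}_2(\CC)$.
\end{proof}

By the lemma, $e(X)(\lvert G\rvert-1)/(p-1)$ points of $X$ have nontrivial stabilizer, and their orbits have length $\lvert G\rvert/p$. We obtain the following invariants of $Y$.
\begin{equation}\label{eq: invariants}
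    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|c|c|c}
        p & K_X^2 & K_Y^2 & \text{singular points of }Y\\ \hline
        2 & 8\chi & 8\chi/\lvert G\rvert & 8\chi\,(1-1/\lvert G\rvert)\ \text{nodes}\\
        3 & 9\chi & 9\chi/\lvert G\rvert & \frac92\chi\,(1-1/\lvert G\rvert)\ \text{cusps}
    \end{array}
\end{equation}
The minimal resolution $\widetilde Y$ is a minimal surface of general type with the same $p_g$ and $q$ as $X$, and $\lvert K_Y\rvert$ is base point free.

\subsection{Large groups}
If $\lvert G\rvert\leq4$, then $G$ is $\ZZ/2$, $(\ZZ/2)^2$ or $\ZZ/3$ by Lemma~\ref{lem: Peters}. The remaining cases are very restricted.

\begin{proposition}\label{prop: large groups}
    Assume $\lvert G\rvert>4$. Then $q=0$, and one of the following holds:
    \begin{enumerate}
        \item $G\simeq(\ZZ/2)^3$ and $p_g=3$;
        \item $G\simeq(\ZZ/3)^2$ and $p_g=3$;
        \item $G\simeq(\ZZ/3)^2$, $p_g=4$, and $Y$ is a quintic surface with $20$ cusps.
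    \end{enumerate}
\end{proposition}
\begin{proof}
    We have $\lvert G\rvert\geq8$. A $(-2)$-curve on $X$ would be $G$-invariant, and $G$ would act faithfully on it because fixed points are isolated. But $\operatorname{PGL}_2(\CC)$ has no subgroup of exponent $2$ or $3$ and order at least $8$. Hence $K_X$ and $K_Y$ are ample, and $Y$ is the canonical model of $\widetilde Y$.

    By \eqref{eq: invariants}, $K_Y^2\leq\chi$. If $q>0$, Noether's inequality for \'etale covers of $\widetilde Y$ of large degree gives $K_Y^2\geq2\chi$. So $q=0$, and Noether's inequality for $\widetilde Y$ gives
    \begin{equation}\label{eq: Noether}
        2p_g-4\leq K_Y^2\leq\chi=p_g+1.
    \end{equation}

    Suppose $\lvert G\rvert\geq16$. Then $K_Y^2\leq\chi/2$, so \eqref{eq: Noether} forces $p_g=3$ and $K_Y^2=2$, and thus $\lvert G\rvert=16$. The canonical map makes $Y$ a finite double cover of $\PP^2$ branched along a reduced octic. By \eqref{eq: invariants} the octic has $30$ nodes, whereas a reduced octic has at most $28$.

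    Therefore $K_Y^2=\chi$ and $3\leq p_g\leq5$. Either $G\simeq(\ZZ/2)^3$ and $Y$ has $7\chi$ nodes, or $G\simeq(\ZZ/3)^2$ and $Y$ has $4\chi$ cusps. It remains to examine $p_g=4$ and $p_g=5$.

    If $p_g=4$, then $K_Y^2=5$, so the canonical map is finite and birational onto a quintic. Its conductor is trivial by adjunction, hence $Y$ is a quintic. A nodal quintic has at most $31$ nodes by Beauville's theorem \cite{Beauville}. This rules out $35$ nodes and leaves (3).

    If $p_g=5$, then $K_Y^2=6=2p_g-4$. By Horikawa \cite{Horikawa}, $\widetilde Y$ is the minimal resolution of a double cover of the Hirzebruch surface $\mathbf F_n$, with $n\in\{1,3\}$, branched along a reduced curve
    \[
        B\in\lvert6C_0+(3n+7)F\rvert
    \]
    with only simple singularities. Here $C_0^2=-n$ and $F$ is a fibre. For $n=1$ the double cover is $Y$. For $n=3$, we obtain $Y$ from it by contracting the preimage of $C_0$.
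    \begin{description}
        \item[Case 1] Suppose $n=1$ and $B$ has $42$ nodes. Since $p_a(B)=30$, the curve $B$ has at least $13$ components. At most six are horizontal. If $v$ of them are fibres, then $B-vF$ is reduced, so $4-v=(B-vF)\cdot C_0\geq-1$. Hence $B$ has at most $11$ components, a contradiction.

        \item[Case 2] Suppose $n=1$ and $B$ has $24$ cusps. It has no other singularities, so it contains no fibre. Its normalization has Euler number $-(58-2\cdot24)=-10$ and has degree $6$ over $\PP^1$. By the Riemann--Hurwitz formula, the ramification divisor has degree $22$. But each of the $24$ cusps gives a ramification point.

        \item[Case 3] Suppose $n=3$. Then $B\cdot C_0=-2$, so $B=C_0+B'$ with $B'\cdot C_0=1$. The preimage of $C_0$ in $\widetilde Y$ has two components, so its image in $Y$ is not a node. Thus $Y$ has $24$ cusps, and the singularities of $B'$ are $23$ cusps. We have $p_a(B')=30$ and $B'\cdot F=5$. As in {\sffamily Case 2}, the ramification divisor of the normalization of $B'$ over $\PP^1$ has degree $(58-2\cdot23)+10=22$, which is less than $23$.
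    \end{description}
    Hence $p_g\neq5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
    Take the surface $X$ of Section~\ref{sec: cover}. By Propositions~\ref{prop: numerically trivial} and \ref{prop: free}, it has $p_g=12$ and $q=0$, its canonical system is base point free, and $\sigma\in\AutQ(X)$. By Proposition~\ref{prop: large groups}, $\AutQ(X)=\langle\sigma\rangle$. The description of the canonical map is Proposition~\ref{prop: birational}.
\end{proof}

\section{Application to the classification of the groups}\label{sec: classification}

To complete Theorem~\ref{thm: classification}, we need examples with $c_1^2=2c_2$. Let $\Gamma$ be an elementary abelian $2$-group. For $i=1,2$, let $C_i\to B_i$ be a $\Gamma$-cover of curves with $g(C_i)\geq2$, and assume that no nonzero element of $\Gamma$ has fixed points on both $C_1$ and $C_2$. The quotient $X=(C_1\times C_2)/\Gamma$ by the diagonal action is a smooth surface of general type. We have $H^1(X)=H^1(B_1)\oplus H^1(B_2)$ and
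\begin{align*}
    H^2(X)&=H^2(C_1)\oplus H^2(C_2)\oplus\bigoplus_\psi H^1(C_1)_\psi\otimes H^1(C_2)_\psi,\\
    H^0(K_X)&=\bigoplus_\psi H^0(K_{C_1})_\psi\otimes H^0(K_{C_2})_\psi,
\end{align*}
where $\psi$ runs over the characters of $\Gamma$. For $\psi\neq1$,
\begin{equation}\label{eq: eigenspace}
    \dim H^1(C_i)_\psi=2g(B_i)-2+r_i(\psi),
\end{equation}
where $r_i(\psi)$ is the number of branch points of the double cover $C_i/\ker\psi\to B_i$. We call a character $\psi\neq1$ \emph{relevant} if \eqref{eq: eigenspace} is positive for both curves. The group $\Gamma$ acts faithfully on $X$ through the first factor, and the common kernel of the relevant characters lies in $\AutQ(X)$.

The first two examples are of the type studied in \cite{CaiLiuZhang} and \cite{CaiLiu}. We include them in order to check that $\lvert K_X\rvert$ has no base points.

\begin{example}\label{ex: order 2}
    Let $\Gamma=\langle e_1,e_2\rangle\simeq(\ZZ/2)^2$ and $n\geq2$. Let $B_i$ be an elliptic curve, and let $C_i\to B_i$ be branched at $2n$ points with local monodromy $e_i$. Such a cover is the fibre product of a ramified and an \'etale double cover. The only relevant character is given by $\psi(e_1)=\psi(e_2)=-1$, so $e_1+e_2$ is numerically trivial. The map $C_i\to C_i/\ker\psi$ is \'etale, and $H^0(K_{C_i})_\psi$ is the pullback of a complete linear system of degree $n$ on $B_i$. Hence $\lvert K_X\rvert$ is base point free, and $p_g=n^2+1\geq5$. The quotient $X/\AutQ(X)$ has maximal Albanese dimension, so \eqref{eq: invariants} and the Severi inequality give $\AutQ(X)\simeq\ZZ/2$.
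\end{example}

\begin{example}\label{ex: order 4}
    Let $\Gamma=\langle e_1,e_2,e_3\rangle\simeq(\ZZ/2)^3$ and $n\geq3$. Let $C_1\to\PP^1$ have local monodromies $e_1,e_1,e_2,e_2,e_3,e_3$. Let $C_2$ be a $\Gamma$-cover of an elliptic curve, branched at $2n$ points with local monodromy $e_1+e_2+e_3$. The only relevant character is given by $\psi(e_j)=-1$ for all $j$. The map $C_1\to C_1/\ker\psi$ is an \'etale cover of a curve of genus $2$, and $H^0(K_{C_1})_\psi$ is the pullback of its canonical system. The system $H^0(K_{C_2})_\psi$ is base point free as in Example~\ref{ex: order 2}. Thus $\lvert K_X\rvert$ is base point free and $p_g=2n\geq6$. By Proposition~\ref{prop: large groups}, $\AutQ(X)=\ker\psi\simeq(\ZZ/2)^2$.
\end{example}

The last example is a $(\ZZ/2)^4$-cover of $\PP^1\times\PP^1$ whose canonical map has degree $32$. Covers with these invariants were found by Gleissner, Pignatelli and Rito \cite{GPR}. We place the branch points symmetrically in order to gain one more numerically trivial involution.

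\begin{proposition}\label{prop: order 8}
    There exists a surface $X$ of general type with $K_X^2=32$, $p_g=3$ and $q=0$ such that $\lvert K_X\rvert$ is base point free and $\AutQ(X)\simeq(\ZZ/2)^3$.
\end{proposition}
\begin{proof}
    Let $\FF_4=\{0,1,u,u+1\}$, and let $\Gamma$ be the additive group $\FF_4^2$. Its nonzero elements are partitioned by the five $\FF_4$-lines. One of these is $\Lambda:=\FF_4\times\{0\}$. Choose six distinct points $\pm a_y\in\CC^*$, indexed by $y\in\FF_4^*$. We define $\Gamma$-covers $C_i\to\PP^1$ by the following local monodromies.
    \[
        \begin{array}{c|c|c}
            & \text{at }a_y & \text{at }{-a_y}\\ \hline
            C_1 & (0,y) & (y,y)\\
            C_2 & (uy,y) & ((u+1)y,y)
        \end{array}
    \]
    The four entries run through the nonzero elements of the four lines other than $\Lambda$. So in each row the monodromies generate $\Gamma$ and add up to zero, and the two rows are disjoint. Both curves have genus $9$, thus $K_X^2=32$ and $q(X)=0$.
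    \begin{description}
        \item[Step 1] The kernel of a nontrivial character $\psi$ has seven nonzero elements, and each line contains one or three of them. Hence $\ker\psi$ contains exactly one line. If this line is not $\Lambda$, then $r_i(\psi)=2$ for some $i$, and $\psi$ is not relevant. If it is $\Lambda$, then $\psi(x,y)$ depends only on $y$, and equals $1$ for a unique $y_\psi\in\FF_4^*$. In this case both $C_i/\ker\psi$ are the elliptic curve
        \[
            E_\psi\colon\ w^2=\prod_{y\neq y_\psi}(t^2-a_y^2).
        \]
        So the relevant characters are the three nontrivial characters of $\Gamma/\Lambda$. It follows that $p_g(X)=3$ and $\Lambda\subset\AutQ(X)$.

        \item[Step 2] For a relevant $\psi$, the space $H^0(K_{C_i})_\psi$ is spanned by the pullback $\omega_{i,\psi}$ of $dt/w$. This form vanishes only over $\pm a_{y_\psi}$. Thus each point of $C_i$ is a zero of at most one of the three forms $\omega_{i,\psi}$, and the three products $\omega_{1,\psi}\otimes\omega_{2,\psi}$ have no common zero. Hence $\lvert K_X\rvert$ is base point free.

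        \item[Step 3] The automorphism $\theta(x,y)=(x+y,y)$ of $\Gamma$ exchanges the two columns of the table. Therefore $t\mapsto-t$ lifts to an automorphism $\alpha_i$ of $C_i$ with $\alpha_i\gamma\alpha_i^{-1}=\theta(\gamma)$ for all $\gamma\in\Gamma$. Composing with an element of $\Gamma$, we may assume that $\alpha_i$ fixes a point over $t=0$. The pair $(\alpha_1,\alpha_2)$ normalizes the diagonal action, so it induces an automorphism $\alpha$ of $X$.

        Each relevant $\psi$ is $\theta$-invariant, so $\alpha_i$ acts on $E_\psi$. It fixes a point over $t=0$, hence it acts by $(t,w)\mapsto(-t,w)$, which is $-1$ on $H^1(E_\psi)$. Thus $\alpha$ acts trivially on $H^1(C_1)_\psi\otimes H^1(C_2)_\psi$, and $\alpha\in\AutQ(X)$.
    \end{description}
    As $\alpha$ acts nontrivially on $X/\Gamma=\PP^1\times\PP^1$, it does not lie in $\Lambda$. So $\AutQ(X)$ is a $2$-group of order greater than $4$, and Proposition~\ref{prop: large groups} shows that it is $(\ZZ/2)^3$.
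\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classification}]
    The restrictions on $\AutQ(X)$ follow from Lemma~\ref{lem: Peters} and Proposition~\ref{prop: large groups}. A smooth sextic in $\PP^3$ has $p_g=10$, $K^2=24$ and $e=108$, so its group is trivial by Lemma~\ref{lem: Peters}. The groups $\ZZ/2$, $(\ZZ/2)^2$, $\ZZ/3$ and $(\ZZ/2)^3$ are realized in Example~\ref{ex: order 2}, Example~\ref{ex: order 4}, Theorem~\ref{thm: main} and Proposition~\ref{prop: order 8}, respectively.
\end{proof}

\begin{remark}\label{rmk: remaining case}
    If $\AutQ(X)\simeq(\ZZ/3)^2$, then $X/\AutQ(X)$ is either a surface with $K^2=4$, $p_g=3$ and $16$ cusps, or a quintic with $20$ cusps. Both would attain equality in the orbifold Bogomolov--Miyaoka--Yau inequality. We have been able neither to construct nor to exclude them.
\end{remark}

\end{document}
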